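# A Noether bound for elimination in imprimitive association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani and Kurihara proved that a commutative association scheme is imprimitive if and only if it is multivariate $P$- or $Q$-polynomial for an elimination order. Their construction uses one variable for each of the $d$ classes. We show that if the scheme is $\ell$-variate polynomial for any order, then a closed subset of index $r$ needs at most $\binom{\ell+r}{r}-1$ variables, independently of $d$. This bound is exact for $r=2$ and has the optimal order of growth in $\ell$ for every $r$. A single order handles a whole chain of closed subsets. We also extend the inheritance theorems for block and quotient schemes to all monomial orders and all closed subsets.

## 1. Introduction

### Terminology

Let $\mathfrak X$ be a commutative association scheme of class $d$ on a set $X$. We treat its two sides together.

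| | $P$ side | $Q$ side |
|---|---|---|
| index set $H$ | relations | primitive idempotents |
| basis element $B_h$ | $A_h$ | $\lvert X\rvert E_h$ |
| multiplication | matrix product | entrywise product |
| $k_h$ | valency | multiplicity |
| scheme indexed by a closed subset $C$ | block scheme | quotient scheme |
| scheme indexed by the cosets $H/C$ | quotient scheme | block scheme |
| *index* $r=\lvert X\rvert/\sum_{c\in C}k_c$ | number of blocks | size of a block |

The identity index is $0$. A closed subset is *nontrivial* if it is neither $\{0\}$ nor $H$.

A *structure in $\ell$ variables* is an $\ell$-variate $P$- or $Q$-polynomial structure, according to the side, in the sense of Bannai, Kurihara, Zhao and Zhu [2]. It consists of a monomial order $\le$ and a labelling of $H$ by a down-set $D\subset\mathbb N^\ell$, subject to conditions recalled in Section 2. Its *generators* are the elements labelled by the unit vectors $\epsilon_i$. We write $|\alpha|$ for total degree and $\preceq$ for the componentwise order.

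An order on $\mathbb N^s\times\mathbb N^{\ell-s}$, where $1\le s<\ell$, is

- of *$s$-elimination type* if $(0,\beta)<(\alpha,\beta')$ whenever $\alpha\ne0$;
- of *$s$-block type* if $(\alpha,\beta)<(\alpha',\beta')$ whenever $(\alpha,0)<(\alpha',0)$.

A structure *eliminates to $C$* if, with its variables suitably numbered, its order is of $s$-elimination type and $C$ consists of the elements with labels $(0,\beta)$.

### Previous results

The best general results I know are those of Higashitani and Kurihara [1].

- Their Theorem 4.1 and its proof show that every structure of elimination type eliminates to a nontrivial closed subset, and that every nontrivial closed subset arises in this way. The structure they construct has $d$ variables: every nonidentity element is a generator.
- Their Theorems 4.6–4.8 show that $C$ inherits a structure when the given structure eliminates to $C$. They show that $H/C$ inherits one when the order is also of block type, and they describe the ideals.

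Structures with fewer variables are known for particular families. These include bipartite and antipodal distance-regular graphs and crested products [1, §§5–6], and generalized Johnson schemes [3].

### New results

Every statement below holds on both sides.

**Theorem 1.** *Suppose that $H$ has a structure in $\ell$ variables, for an arbitrary monomial order. Let $C$ be a nontrivial closed subset of index $r$.*

*(a) Some structure in at most*
$$\min\left\{d,\ \binom{\ell+r}{r}-1\right\}$$
*variables eliminates to $C$. Its generators have total degree at most $r$ in the given structure. For any chain of closed subsets $H\supsetneq C_1\supsetneq\dots\supsetneq C_t=C$, its order can be chosen, without changing the labelling, so that it eliminates to every $C_i$.*

*(b) If every coset of $C$ has at most $\kappa$ elements, then some structure in at most $2\kappa\sqrt{d+1}\,(3+\log_2d)^{\ell/2}$ variables eliminates to $C$. One may always take $\kappa=|X|/r$.*

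*(c) If $\ell=1$, then some structure in at most three variables eliminates to $C$.*

Every scheme has a structure in $d$ variables [2], so (a) recovers the existence statement of [1, Theorem 4.1]. It also extends their equivalence: *$\mathfrak X$ has a chain of $t$ nontrivial closed subsets if and only if it has a structure whose order is of $s$-elimination type for $t$ different values of $s$.*

For example, split the product of $\ell$ Hamming schemes $H(n,2)$ by the parity of the total weight. The construction of [1] uses $(n+1)^\ell-1$ variables, while Theorem 1 uses at most $\ell(\ell+3)/2$.

Let $F(\ell,r)$ be the least number of variables that always suffices to eliminate to a prescribed closed subset of index $r$, in a scheme having a structure in at most $\ell$ variables.

**Theorem 2 (sharpness).**

*(a) $F(\ell,2)=\binom{\ell+2}{2}-1$ for all $\ell\ge1$.*

*(b) $F(\ell,r)\ge\binom{\lfloor \ell/(r-1)\rfloor}{r}$. Hence $F(\ell,r)=\Theta(\ell^r)$ for each fixed $r\ge2$.*

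*(c) $\sup_rF(\ell,r)\ge\binom{\ell}{\lfloor\ell/2\rfloor}$ for $\ell\ge4$.*

*(d) The scheme of the $9$-gon is imprimitive and univariate. Every structure of elimination type on it has at least three variables, and it has no structure of block type.*

By (d), the block-type hypothesis in [1] cannot always be arranged. The next theorem removes it. The *ideal* of a structure is the ideal of polynomial relations among the basis elements of its generators.

**Theorem 3.** *Under the hypotheses of Theorem 1, identify $H$ with $D$. Let $\mathcal M$ be the set of $\preceq$-minimal elements of $C\setminus\{0\}$.*

*(a) $C$ has a structure whose generators lie in $\mathcal M$, and $|\mathcal M|\le\binom{\ell+r-1}{r}$.*

*(b) Labelling each coset $\bar h$ by its least element gives a structure on $H/C$ for the restricted order. Its variables are the $x_i$ with $\epsilon_i=\min\bar\epsilon_i$, so there are at most $\ell$ of them.*

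*(c) Let $I$ be the ideal of the given structure, and let $v_h$ be the polynomial representing $B_h$. The ideal of the structure in (b) is obtained from*
$$I+\langle v_c-k_c: c\in\mathcal M\rangle$$
*by eliminating the other variables and substituting $(k_{\epsilon_i}/k_{\bar\epsilon_i})x_i$ for $x_i$.*

The key step is Proposition 5, an analogue of Noether's degree bound for invariants of finite groups [8].

## 2. Preliminaries

We use the following standard facts; see [5, Chapter II] and [1, §§2.1–2.2].

The structure constants of the basis $(B_h)$ are nonnegative, and $B_h\mapsto k_h$ is an algebra homomorphism. For $a,b\in H$, let $ab$ be the set of $h$ such that $B_h$ occurs in $B_aB_b$. This product extends to subsets and is commutative and associative. Transposition gives an involution $*$ with
$$(ab)^*=a^*b^*,\qquad h\in ab\iff b\in a^*h.$$
In particular, $0\in ab$ if and only if $b=a^*$.

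A nonempty set $C$ is closed if $C^*C\subset C$. Its cosets $\bar h=hC$ partition $H$. The scheme indexed by $C$ inherits its structure constants from $H$. The map
$$\varphi(B_h)=(k_h/k_{\bar h})B_{\bar h}$$
is an algebra homomorphism onto the algebra of $H/C$. Its kernel is generated by $1-e$, where
$$e=\sum_{c\in C}B_c\Big/\sum_{c\in C}k_c.$$
On the $P$ side, $\varphi$ is multiplication by $e$. On the $Q$ side, it is restriction to a block. It follows that $\overline{ab}=\bar a\,\bar b$.

We also have
$$\sum_{a\in\bar h}k_a=k_{\bar h}\,|X|/r,\qquad k_a\ge k_{\bar h}\quad(a\in\bar h).$$
The inequality holds on the $P$ side because $k_a/k_{\bar h}$ counts neighbours in a block. It holds on the $Q$ side because restriction cannot increase rank. So a coset has at most $|X|/r$ elements.

**The criterion** [2, Propositions 2.15 and 2.16]. Identify $H$ with a down-set $D$ containing all $\epsilon_i$, with the identity labelled $0$. This is a structure for $\le$ if and only if, for all $i$ and all $\alpha\in D$:

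- every element of the product $\epsilon_i\alpha$ is at most $\alpha+\epsilon_i$;
- this product contains $\alpha+\epsilon_i$ whenever $\alpha+\epsilon_i\in D$.

The next lemma adapts the $m$-distance of Bernard, Crampé, Vinet, Zaimi and Zhang [4] to both sides. Say that $g_1,\dots,g_n\in H$ *generate* $H$ if every element lies in some monomial $g^\alpha=g_1^{\alpha_1}\cdots g_n^{\alpha_n}$. Given a monomial order, put
$$\delta(h)=\min\{\alpha: h\in g^\alpha\}.$$

**Lemma 4.** *If $\delta$ is injective, then it is a structure, after deleting the variables that occur in none of its values. Conversely, the labelling of any structure is the function $\delta$ of its own generators and order.*

*Proof.* Clearly $h\in ab$ implies $\delta(h)\le\delta(a)+\delta(b)$.

Suppose $\delta(h)=\alpha+\beta$. Choose $a\in g^\alpha$ and $b\in g^\beta$ with $h\in ab$. Then $\delta(a)\le\alpha$ and $\delta(b)\le\beta$, and the preceding inequality forces equality in both. So the image of $\delta$ is a down-set. If $\delta$ is injective, these two observations give the criterion.

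Conversely, in a structure, the criterion and induction on $|\alpha|$ show that every element of $g^\alpha$ is at most $\alpha$, and that $\alpha\in g^\alpha$ when $\alpha\in D$. ∎

In particular, for $\alpha,\beta\in D$ in any structure,
$$\gamma\in\alpha\beta\ \Rightarrow\ \gamma\le\alpha+\beta,\qquad\qquad \alpha+\beta\in D\ \Rightarrow\ \alpha+\beta\in\alpha\beta. \tag{1}$$

The structure produced by Lemma 4 eliminates to a nontrivial closed subset $C$ provided that

**(E)** the $g_i$ lying in $C$ generate $C$, and the monomials in these $g_i$ precede all other monomials.

Indeed, under (E), $h\in C$ if and only if $\delta(h)$ involves only those $g_i$.

## 3. The degree bound

In Sections 3–5, fix a structure in $\ell$ variables and identify $H$ with $D$. Fix a nontrivial closed subset $C$ of index $r$.

**Proposition 5.** *If $\alpha\in D$ and $|\alpha|\ge r$, then some nonzero $\gamma\preceq\alpha$ lies in $C$.*

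Since $D$ is a down-set, we may assume $\alpha=\epsilon_{i_1}+\dots+\epsilon_{i_r}$. For $T\subset R=\{1,\dots,r\}$, put $\alpha_T=\sum_{j\in T}\epsilon_{i_j}$.

*Proof on the $P$ side.* By (1) there are points $x_0,\dots,x_r$ such that $(x_0,x_r)$ is in relation $\alpha$ and each $(x_{j-1},x_j)$ is in relation $\epsilon_{i_j}$. There are $r$ blocks, so some $x_j$ and $x_k$ with $j<k$ lie in the same block. Let $\gamma\in C$ be their relation, and let $T=\{j+1,\dots,k\}$. By (1),
$$\gamma\le\alpha_T\qquad\text{and}\qquad\alpha\le\gamma+\alpha_{R\setminus T}.$$
Hence $\gamma=\alpha_T$, which is nonzero and satisfies $\gamma\preceq\alpha$. ∎

*Proof on the $Q$ side.* We adapt Benson's product identity from the Fleischmann–Fogarty proof of Noether's bound [9, 10]. Bijections onto a block take the place of the group action.

Let $V_h\subset\mathbb C^X$ be the image of $E_h$, and multiply functions pointwise. Then, as in [7],
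$$\operatorname{span}(V_aV_b)=\bigoplus_{h\in ab}V_h. \tag{2}$$
To see this, take orthonormal bases $(u_i)$ of $V_a$ and $(w_j)$ of $V_b$. The entrywise product of $E_a$ and $E_b$ is $\sum_{i,j}(u_iw_j)\overline{(u_iw_j)}^{\,T}$, and both sides of (2) equal its image.

For $\beta\in\mathbb N^\ell$, define
$$U_\beta=\bigoplus_{h\le\beta}V_h,\qquad U_\beta^-=\bigoplus_{h<\beta}V_h.$$
By (1) and (2), $U_\beta U_{\beta'}\subset U_{\beta+\beta'}$ and $U^-_\beta U_{\beta'}\subset U^-_{\beta+\beta'}$.

Let $\Delta(x)$ be the block containing $x$; it has $r$ points. Put $(\operatorname{Tr}f)(x)=\sum_{y\in\Delta(x)}f(y)$. The matrix $\sum_{c\in C}E_c$ averages over blocks, so $\operatorname{Tr}=r\sum_{c\in C}E_c$.

Suppose, for a contradiction, that $\alpha_T\notin C$ for every nonempty $T$. Take any $f_j\in V_{\epsilon_{i_j}}$ and put $f_T=\prod_{j\in T}f_j\in U_{\alpha_T}$. The operator $\operatorname{Tr}$ preserves every $V_h$ and kills $V_{\alpha_T}$ for $T\neq\emptyset$. Therefore
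$$\operatorname{Tr}f_T\in U^-_{\alpha_T}\qquad(T\ne\emptyset). \tag{3}$$

For $S\subset R$, define
$$m_S(x)=\sum_{\iota:S\hookrightarrow\Delta(x)}\ \prod_{j\in S}f_j(\iota(j)),$$
where the sum runs over injections. By Möbius inversion on the lattice of set partitions of $S$, the function $m_S$ is an integer combination of the products $\prod_{T\in\pi}\operatorname{Tr}f_T$, where $\pi$ runs over these partitions. By (3), $m_S\in U^-_{\alpha_S}$ for $S\ne\emptyset$.

Every bijection $\iota:R\to\Delta(x)$ takes the value $x$. Summing over all of them gives
$$0=\sum_\iota\prod_{j\in R}\bigl(f_j(x)-f_j(\iota(j))\bigr)=\sum_{S\subset R}(-1)^{|S|}(r-|S|)!\;f_{R\setminus S}(x)\,m_S(x).$$
The term with $S=\emptyset$ is $r!f_R$. Every other term lies in $U^-_\alpha$. So all the products $f_1\cdots f_r$ lie in $U_\alpha^-$. But by (1) and (2), their span contains $V_\alpha$, a contradiction. ∎

## 4. Proof of Theorem 1

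Call $\rho:H\to\mathbb N$ *subadditive* if $\rho(h)\le\rho(a)+\rho(b)$ whenever $h\in ab$.

**Lemma 6.** *Let $\rho_1,\dots,\rho_t$ be subadditive functions whose zero sets are nontrivial closed subsets $C_1\supset\dots\supset C_t$. Let $G\subset D\setminus\{0\}$. Suppose that every $h\in D$ is a vector sum $g_1+\dots+g_k$ of elements of $G$ with $\rho_i(h)=\sum_j\rho_i(g_j)$ for all $i$. Then some structure with generators in $G$ eliminates to every $C_i$.*

*Proof.* Put
$$\nu(h)=(\rho_1(h),\dots,\rho_t(h),h)\in\mathbb N^t\times\mathbb N^\ell.$$
Compare these vectors lexicographically, using the given order in the last component. The *weight* of a monomial in the elements of $G$ is the sum of $\nu$ over its factors. Order monomials by weight, and break ties by a fixed lexicographic order. This is a monomial order.

By subadditivity and (1), every monomial containing $h$ has weight at least $\nu(h)$. The monomial $g_1\cdots g_k$ from the hypothesis contains $h$, by (1), and has weight exactly $\nu(h)$. Thus $\delta(h)$ has weight $\nu(h)$. Since $\nu$ is injective, so is $\delta$, and Lemma 4 applies.

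If $h\in C_i$, then all the $g_j$ lie in $C_i$, so $G\cap C_i$ generates $C_i$. The monomials in $G\cap C_i$ are exactly those whose weight begins with $i$ zeros, so they precede all others. This is (E). ∎

### Part (a)

Let $\mathcal M$ be as in Theorem 3. Let $\mathcal N$ be the set of nonzero $\alpha\in D$ such that no nonzero $\gamma\preceq\alpha$ lies in $C$.

By Proposition 5, elements of $\mathcal N$ have total degree at most $r-1$. Subtracting a unit vector from an element of $\mathcal M$ gives an element of $\mathcal N\cup\{0\}$, so elements of $\mathcal M$ have total degree at most $r$. Hence $G=\mathcal N\cup\mathcal M$ has at most $\min\{d,\binom{\ell+r}{r}-1\}$ elements.

Given $h\in D$, subtract elements of $\mathcal M$ for as long as possible. This gives
$$h=a+c_1+\dots+c_k,\qquad a\in\mathcal N\cup\{0\},\quad c_j\in\mathcal M. \tag{4}$$
For any decomposition of this form, (1) gives $h\in aC$.

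Let $\rho_i$ be $0$ on $C_i$ and $1$ elsewhere. It is subadditive, constant on cosets of $C$, and zero on $\mathcal M$. So it is additive along (4), and Lemma 6 applies.

The monomials of weight $\nu(h)$ are exactly the decompositions (4), because the coordinate $\rho_t$ allows at most one factor from $\mathcal N$. The new label of $h$ is the lexicographically least of them. It therefore does not depend on the chain. ∎

### Part (b)

We first find a small set $W\subset D$ with $D\subset W+W$. Let $Z$ be the set of nonnegative integers whose base-$4$ digits are all $0$ or $1$. Put
$$W_1=D\cap Z^\ell,\qquad W=W_1\cup\{2w: w\in W_1,\ 2w\in D\}.$$
Every nonnegative integer has the form $z+2z'$ with $z,z'\in Z$, and $D$ is a down-set. Hence $D\subset W+W$.

Let $Z_k$ consist of the elements of $Z$ with exactly $k$ digits, where $Z_0=\{0\}$. Put $J_0=\{0\}$, $J_1=\{1\}$, and $J_k=\mathbb Z\cap(4^{k-2},4^{k-1}]$ for $k\ge2$. The sets $J_k$ are disjoint, $\max J_k=\min Z_k$, and $|Z_k|^2\le\frac43|J_k|$.

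If a cell $\prod_iZ_{k_i}$ meets $D$, then $\prod_iJ_{k_i}\subset D$. Coordinates in $D$ are at most $d$, so at most $(2+\log_4d)^\ell$ cells meet $D$. By Cauchy–Schwarz,
$$|W_1|^2\le(2+\log_4d)^\ell\,(4/3)^\ell\,(d+1)\le(3+\log_2d)^\ell(d+1).$$

Let $S$ be the union of the cosets meeting $W$. Then $C\subset S$ and $|S|\le2\kappa|W_1|$. Define $\rho$ to be $0$ on $C$, $1$ on $S\setminus C$, and $2$ outside $S$.

This function is subadditive. If $h\in ab$ and one factor lies in $C$, then $h$ lies in the coset of the other factor. Otherwise $\rho(a)+\rho(b)\ge2$.

If $h\notin S$, write $h=a+b$ with $a,b\in W$. Neither summand lies in $C$, since otherwise $h\in S$ by (1). So $\rho(h)=2=\rho(a)+\rho(b)$. Lemma 6 now applies with $G=S\setminus\{0\}$. The claim about $\kappa$ was shown in Section 2. ∎

### Part (c)

Write the elements of $H$ as $[0],\dots,[d]$, and call $j$ the *number* of $[j]$. Here $\mathcal M=\{[m]\}$ for some $m\ge2$. Put $x=[1]$ and $y=[m]$. By (4), $y$ generates $C$, and $[j]$ lies in the coset of $[j\bmod m]$.

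**Case 1: $[0],\dots,[m-1]$ lie in distinct cosets.** Use the generators $x,y$ and the lexicographic order with $x>y$. For $i<m$, the monomial $x^iy^k$ meets only the cosets of $[0],\dots,[i]$, and its elements have number at most $i+km$. Hence $\delta([a+km])=(a,k)$ for $0\le a<m$. Lemma 4 and (E) apply.

**Case 2: $[a]$ and $[b]$ lie in the same coset for some $0\le a<b<m$.** Since $[b][m-b]$ meets $C$, so does $[a][m-b]$. All elements of the latter product have number less than $m$, so it contains $[0]$. Thus, for every such pair,
$$[a]^*=[m-b]. \tag{5}$$

We show that $*$ is trivial, by an argument in the style of Damerell [11]. Let $\tau$ be the least positive integer with $[0]\in x^\tau$. By (5), $2\le\tau<m\le d$. Also $x^*=[\tau-1]$. For $0<j<\tau$ we have
$$[0]\in x[\tau-1]\subset x[\tau-1-j][j],$$
so $[j]^*$ has number at most $\tau-j$. By minimality of $\tau$, $[j]^*=[\tau-j]$. If $\tau\ge3$, then
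$$[\tau+1]\in[2][\tau-1]=([\tau-2][1])^*\subset\{[0],\dots,[\tau-1]\},$$
which is impossible. So $\tau=2$ and $x^*=x$. Every set $x^j$ is then invariant under $*$, and Lemma 4 gives $h^*=h$ for all $h$.

Now (5) says that $a+b=m$. Conversely, $[m]\in[a][m-a]$ gives $[m-a]\in[a]C$. The cosets are therefore
$$K_a=\{[j]: j\equiv\pm a\pmod m\},\qquad 0\le a\le m/2.$$

Add the generator $z=[m-1]\in K_1$. Order the monomials $x^iz^jy^k$ lexicographically by the key
$$(i+j,\ j+k,\ -j).$$
The key is an injective linear function, and it is lexicographically positive on each variable. So this is a monomial order, and it satisfies (E).

A monomial with key $(a,n,-j)$ meets only cosets $K_{a'}$ with $a'\le a$. Its elements have number at most $nm+a-2j$. Every element of $K_a$ is of one of two kinds.

- The element $[nm+a]$, with $n\ge0$, lies in $x^ay^n$. So its label has key $(a,n,0)$.
- The element $[nm-a]$, with $n\ge1$ and $0<a<m/2$, lies in $x^{a-1}zy^{n-1}$. This is because $z\in[a-1][m-a]$ gives $[m-a]\in[a-1]z$. Since $(n-1)m+a<nm-a$, its label has key $(a,n,-j)$ for some $j\ge1$.

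All these labels are distinct, so Lemma 4 finishes the proof. ∎

## 5. Proof of Theorem 3

(a) By the criterion, a structure that eliminates to $C$ restricts to a structure on $C$. Apply this to the structure of Theorem 1(a), whose generators in $C$ belong to $\mathcal M$. Since $\mathcal M$ is an antichain, deleting the first coordinate maps it injectively into $\{\beta\in\mathbb N^{\ell-1}:|\beta|\le r\}$. This set has $\binom{\ell+r-1}{r}$ elements.

(b) The cosets $\bar g_i$ of the given generators generate $H/C$, and $\bar g^{\alpha}=\overline{g^\alpha}$. For the given order, therefore,
$$\delta(\bar h)=\min\{\alpha: g^\alpha\cap\bar h\ne\emptyset\}=\min\bar h.$$
Distinct cosets have distinct least elements, so Lemma 4 applies.

(c) For $c\in C$, the element $B_c-k_c$ lies in $\ker\varphi$. Also $1-e$ is a linear combination of these elements, so they generate $\ker\varphi$. By (a), every $B_c$ with $c\in C$ is a polynomial in those with $c\in\mathcal M$. Since $B_h\mapsto k_h$ is a homomorphism, the elements $B_c-k_c$ with $c\in\mathcal M$ already generate $\ker\varphi$.

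Hence $I+\langle v_c-k_c:c\in\mathcal M\rangle$ is the kernel of the map $x_i\mapsto(k_{\epsilon_i}/k_{\bar\epsilon_i})B_{\bar\epsilon_i}$. Restricting to the variables of (b) and rescaling gives the claim. ∎

## 6. Proof of Theorem 2

All our examples are translation schemes. Such a scheme has a dual whose Krein numbers and multiplicities are the intersection numbers and valencies of the original [6, §2.6]. So it suffices to work on the $P$ side. We also use that a direct product has a structure whose number of variables is the sum of those of its factors [1, Proposition 6.1].

In (a)–(c), $X$ is an abelian group, and $\sigma:X\to\Gamma$ is a surjective homomorphism that is constant on each relation. We call $\sigma(h)$ the *grade* of $h$. Grades add under products. For a subgroup $\Lambda\subset\Gamma$, the relations with grade in $\Lambda$ form a closed subset $C$ of index $[\Gamma:\Lambda]$.

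Consider any structure on $H$ or on $C$, and a grade $v$ that occurs there. Let $h$ be the element of grade $v$ with the least label $\alpha$. Every element of $g^\alpha$ has grade $v$ and label at most $\alpha$. Hence
$$g^\alpha=\{h\}. \tag{6}$$
Call $g^\alpha$ the *least monomial of grade $v$*.

### Parts (a) and (c)

Let $L_m$ be the translation scheme on $\mathbb Z_m\times\mathbb Z_2$ with relations
$$0,\qquad u=\{(0,1)\},\qquad z_a=\{a\}\times\mathbb Z_2\quad(a\ne0).$$
We have $z_1^a=\{z_a\}$ for $0<a<m$, and $z_1^m=\{0,u\}$. So $L_m$ is univariate by Lemma 4, and $L_m^\ell$ has a structure in $\ell$ variables. Grade $L_m^\ell$ by the projection to $\Gamma=\mathbb Z_m^\ell$.

Suppose that a monomial has grade $v$ with $v_i=0$, and that one of its factors has a grade with nonzero $i$th coordinate. Then the $i$th component of the monomial is $\{0,u\}$, so the monomial contains at least two relations. By (6):

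**(S)** Every factor of the least monomial of grade $v$ has a grade whose support lies in the support of $v$.

For (a), take $m=2$ and let $\Lambda$ consist of the vectors of even weight. Consider a structure that eliminates to $C$. It has generators of three kinds.

1. By (S) in $H$, there is a generator of grade $\epsilon_i$ for each $i$.
2. By (S) in $C$, there is a generator of grade $\epsilon_i+\epsilon_j$ for each $i<j$.
3. There are at least $\ell$ generators of grade zero.

To prove the third claim, note that the relations of grade zero form the group $U=\{0,u\}^\ell\cong\mathbb Z_2^\ell$. Let $V$ be the subgroup generated by the generators of grade zero. It suffices to show that $V=U$.

Otherwise, take $h\in U\setminus V$ with the least label $\alpha$. All factors of $g^\alpha$ lie in $C$. One of them has nonzero grade, and that grade has weight at least two. So $g^\alpha$ is a coset of a subgroup of $U$ of order at least four. This coset is not contained in $V$, so at least two of its elements lie outside $V$. Both have label at most $\alpha$, which contradicts the choice of $h$.

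There are thus at least $2\ell+\binom\ell2=\binom{\ell+2}2-1$ generators. Theorem 1(a) gives the matching upper bound. ∎

For (c), take a prime $m\ge\ell$ and put $w=\lfloor\ell/2\rfloor$. Let $\Lambda$ be the Reed–Solomon code obtained by evaluating the polynomials of degree at most $\ell-w$ at $\ell$ distinct points of $\mathbb Z_m$. It is a proper subgroup, since $w\ge2$.

Every set of $w$ coordinates is the support of a codeword, and no nonzero codeword has smaller support. By (S), any structure on $C$ has a generator for each of these $\binom\ell w$ supports. A structure that eliminates to $C$ restricts to a structure on $C$, so (c) follows. ∎

### Part (b)

Let $Y$ be the translation scheme on $\mathbb Z_r^{2r}$ whose relations are the orbits under coordinate permutations. Take as generators the orbits of $(a,0,\dots,0)$ for $a\ne0$, with a graded order. Then $\delta$ records how often each nonzero residue occurs in a vector. So $Y$ has a structure in $r-1$ variables.

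Grade $Y$ by the sum of the entries. Constant vectors have grade zero.

**Claim.** *A product of orbits with at least two nonconstant factors contains at least two orbits.*

Let $v,w$ be nonconstant vectors. Permute their entries so that $v_1\ne v_2$ and $w_1\ne w_2$. Let $w'$ be $w$ with its first two entries exchanged. The vectors $v+w$ and $v+w'$ agree from the third entry on, and
$$v_1+w_1\notin\{v_1+w_2,\ v_2+w_1\}.$$
So they lie in different orbits, and they are not both constant. Induction now handles any number of nonconstant factors. Adding a constant vector only permutes the orbits. This proves the claim.

Put $t=\lfloor\ell/(r-1)\rfloor$; we may assume $t\ge r$. The scheme $Y^t$ has a structure in at most $\ell$ variables and is graded by $\mathbb Z_r^t$. Let $\Lambda$ be the subgroup of vectors with sum zero. It has index $r$.

Consider any structure on $C$. For a set $S\subset\{1,\dots,t\}$ of size $r$, take the least monomial whose grade is the indicator vector $1_S$. By (6) and the claim, the grades of its factors have pairwise disjoint supports. Each of these grades is therefore $1_T$ for some $T\subset S$. Since $1_T\in\Lambda$, the set $T$ is empty or equal to $S$.

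So there is a generator of grade $1_S$ for every $S$. This gives at least $\binom tr$ generators. ∎

These proofs also show that Theorem 3(a) gives the optimal number of variables for $r=2$, and the optimal order of growth in $\ell$ for every $r$.

### Part (d)

The relations of the $9$-gon are the distances $[0],\dots,[4]$. Each of $[1],[2],[4]$ generates $H$, so the only nontrivial closed subset is $C=\{[0],[3]\}$. Any structure of elimination type eliminates to $C$, and $y=[3]$ is its only generator in $C$.

Suppose that the order is of block type, and let $x$ be the least generator outside $C$. The only monomials below $xy$ are $x$ and the powers of $y$. They contain only elements of $C\cup\{x\}$. But $xy$ consists of both elements of $\{[1],[2],[4]\}\setminus\{x\}$. These two elements would have the same label, contradicting Lemma 4.

In two variables, every order of elimination type is of block type. So at least three variables are needed. ∎

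## 7. A remaining question

Theorem 1(c) shows that $F(1,r)\le3$ for all $r$. I do not know whether $F(\ell,r)$ is bounded in $r$ for a fixed $\ell\ge2$. By Theorem 2(c), any such bound must be at least exponential in $\ell$.
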